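\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\xb}{\overline{x}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{First Passage Densities for Diffusion Processes and Arbitrary Continuous Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first passage time of a one-dimensional diffusion through a boundary that is only assumed to be continuous. An explicit set of times, defined from the boundary alone, is shown to carry exactly the absolutely continuous part of its law. This gives a necessary and sufficient condition for a density to exist. We also find the sharp integral test for existence under a one-sided modulus of continuity; it differs from the known two-sided test by a logarithmic factor. Finally, we prove an explicit upper bound for the density which applies to every continuous boundary and improves the known bound for Lipschitz ones, together with a companion lower bound. Several examples are given.
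\end{abstract}

\section{Introduction}

The time at which a diffusion first reaches a moving boundary appears in sequential analysis, in option pricing and in models of neurons. Its distribution is rarely known explicitly. One therefore wants to be able to tell from the boundary whether this distribution has a density, and how large the density can be.

For Lipschitz boundaries both questions were treated by Downes and Borovkov. Their main theorem \cite[Theorem~3.1]{DB} shows that the density exists, and bounds it by comparison with a straight line. For the Brownian motion, Lee \cite{Lee} obtained the density for H\"older boundaries of any exponent above $1/2$. The dependence of the distribution on the boundary was studied in \cite{BD}, and recently by Liang \cite{Liang}, who expands the distribution function along Cameron--Martin directions.

The strongest existence results come from the theory of the heat equation, where the Brownian first passage law is called caloric measure. Kaufman and Wu \cite{KW} showed that it can be singular for a $1/2$-H\"older boundary. Lewis and Silver \cite{LS} found the sharp condition $\int_0\omega(h)^2h^{-2}dh<\infty$ on the modulus of continuity. Lewis and Murray \cite{LM} proved quantitative absolute continuity when the boundary has half a derivative in BMO, and the converse is due to Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN}. Closest to our work is the recent paper of Bortz, Egert, Ferris and Saari \cite{BEFS} on parabolic Lipschitz graphs in higher dimensions. In our setting these are the $1/2$-H\"older boundaries. They show that Lebesgue measure is absolutely continuous with respect to the first passage law if and only if a square Dini condition holds almost everywhere. They also show that a density exists if that condition holds almost surely at the first passage time. All these existence results require the boundary to be at least $1/2$-H\"older.

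In this paper the boundary is merely continuous. Theorem~\ref{th:main} gives the Lebesgue decomposition of the first passage law, and hence a necessary and sufficient condition for the existence of a density. In one space dimension it thus removes the H\"older assumption from \cite{BEFS} and supplies the converse of the second result quoted from there. Theorem~\ref{th:onesided} shows that the one-sided bound $g(t)-g(t+h)\le\omega(h)$ on an upper boundary $g$ guarantees a density if and only if
\[
\int_0^1\frac{\omega(h)^2}{h^2}\log\Big(e+\frac{\sqrt h}{\omega(h)}\Big)dh<\infty .
\]
In particular, the one-sided analogue of the Lewis--Silver theorem is false. Theorem~\ref{th:upper} bounds the density for every continuous boundary. For Lipschitz boundaries it multiplies the bound of \cite{DB} by an explicit factor, which is less than one unless the boundary is linear up to the time in question.

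Section~\ref{sec:setup} fixes the notation and states the results that we quote. Section~\ref{sec:exist} deals with the existence of the density, and Section~\ref{sec:bounds} with upper and lower bounds. Section~\ref{sec:examples} contains examples.

\section{Setting and Notation}
\label{sec:setup}

We use the framework of \cite{DB}. After the usual change of the space variable, the diffusion satisfies
\[
dX_t=\mu(X_t)dt+dW_t,\qquad X_0=x,
\]
where $W$ is a Brownian motion. We assume that $X$ never leaves an open interval $I$ on which $\mu$ is locally absolutely continuous. There are two cases, each with a reference process, two functions $G$ and $\beta$, and a point $\xb$.
\begin{enumerate}
\item[{[A]}] $I=\R$. The reference process is the Brownian motion, and
\[
G'=\mu,\qquad \beta=\mu'+\mu^2,\qquad \xb=x.
\]
\item[{[B]}] $I=(0,\infty)$. The reference process is the Bessel process of some integer dimension $d\ge3$, and
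\[
G'(y)=\mu(y)-\frac{d-1}{2y},\quad \beta(y)=\mu'(y)+\mu(y)^2-\frac{(d-1)(d-3)}{4y^2},\quad \xb=-x.
\]
\end{enumerate}
Let $q(t,y,z)$ be the transition density of the reference process. By Girsanov's theorem and It\^o's formula, up to a bounded stopping time $\sigma$ the law of $X$ is equivalent to that of the reference process, with density
\begin{equation}
\label{eq:girsanov}
\exp\Big\{G(X_\sigma)-G(x)-\frac12\int_0^\sigma\beta(X_s)ds\Big\}.
\end{equation}

Throughout, $g:[0,1]\to I$ is continuous, $g(0)>x$, and
\[
\tau:=\inf\{t>0:X_t\ge g(t)\}.
\]
Functions on $[0,1]$ are extended to $\R$ by their values at the endpoints. We write $\nu$ for the law of $\tau$ restricted to $(0,1)$, and $p$ for the density of the absolutely continuous part of $\nu$. We say that $\tau$ \emph{has a density} if $\nu(dt)=p(t)dt$. Lebesgue measure is denoted by $|\cdot|$, and ``a.e.'' refers to it. The standard normal distribution function is $\Phi$, and $C$ is a constant that may change from line to line.

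For a continuous $f$, let $\tau_f$ be the first passage time of the \emph{Brownian motion} through the upper boundary $f$. Call a Borel set $B\subset(0,1)$ \emph{$f$-null} if, for every $r\in(0,1)$ and a.e.\ $y<f(r)$, the Brownian motion started from $y$ at time $r$ has $\tau_f\notin B$ almost surely.

\begin{lem}
\label{lem:null}
For any $y<f(0)$, a set $B$ is $f$-null if and only if $\Pr_y(\tau_f\in B)=0$. It is $g$-null if and only if $\nu(B)=0$.
\end{lem}

\begin{proof}
The law of $W_r$ on $\{\tau_f>r\}$ is equivalent to Lebesgue measure on $(-\infty,f(r))$. So the first assertion follows from the Markov property. In case [A] the second follows from \eqref{eq:girsanov}.

In case [B], up to a bounded stopping time the law of $X$ is equivalent to the Wiener measure restricted to positive paths. Hence $\nu$ vanishes on $g$-null sets. If $B$ is not $g$-null then, as $g>0$, there is a rational $r>0$ such that with positive probability $r<\tau_g\in B$ and $W>0$ on $[r,\tau_g]$. The law of $X_r$ on $\{\tau>r\}$ is equivalent to Lebesgue measure on $(0,g(r))$, so the Markov property gives $\nu(B)>0$.
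\end{proof}

Let $\Hol_L$ be the class of functions with $|f(s)-f(t)|\le L|s-t|^{1/2}$ for all $s,t$, and put
\[
[f]^2:=\sup_{\Delta}\frac1{|\Delta|}\int_\Delta\int_\Delta\frac{(f(s)-f(t))^2}{(s-t)^2}\,ds\,dt,
\]
the supremum being over bounded intervals. By \cite{Str}, $[f]$ is comparable to the BMO norm of the half-order derivative of $f$. Lewis and Murray \cite{LM} proved that for $f\in\Hol_N$ with $[f]\le N$ the caloric measure is an $A_\infty$ weight, with constants depending only on $N$. We use their theorem in the following form.

\begin{thm}[Lewis and Murray]
\label{th:LM}
Let $f:\R\to\R$ belong to $\Hol_N$ and satisfy $[f]\le N$.
\begin{enumerate}
\item[{\em (i)}] A Borel set $B\subset(0,1)$ is $f$-null if and only if $|B|=0$.
\item[{\em (ii)}] There is $\kappa>0$, depending only on $N$, such that $\Pr_0(\tau_f\in B)\ge\kappa$ whenever $1\le f(0)\le N$, $B\subset[1/2,1]$ and $|B|\ge1/4$.
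\end{enumerate}
\end{thm}

We need two more classical facts. The first is Pr\'ekopa's theorem \cite{Pre}: integrating a log-concave function over some of its variables gives a log-concave function. We apply it to expectations over Brownian paths and bridges, by passing to the limit from finitely many times. The second is Gagliardo's trace theorem \cite{Gag}: the trace $\varphi$ of a function in $W^{1,2}((0,1)^2)$ on a side of the square satisfies $\int_0^1\int_0^1(\varphi(s)-\varphi(t))^2(s-t)^{-2}ds\,dt<\infty$.

\section{The Existence of the First Passage Time Density}
\label{sec:exist}

For $L=1,2,\ldots$, the largest function in $\Hol_L$ lying below $g$ is
\[
g_L(s):=\min_{0\le v\le1}\big(g(v)+L|v-s|^{1/2}\big),\qquad 0\le s\le1.
\]
Define
\[
J_L(t):=\int_0^1\Big(\frac{g_L(s)-g(t)}{s-t}\Big)^2ds,\qquad
E:=\{t\in(0,1):J_L(t)<\infty\mbox{ for some }L\}.
\]
Note that $J_L(t)<\infty$ forces $g_L(t)=g(t)$.

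\begin{thm}
\label{th:main}
For every continuous boundary $g$, the measure $\nu$ is equivalent to Lebesgue measure on $E$ and singular on $(0,1)\setminus E$. In particular:
\begin{enumerate}
\item[{\em (i)}] $\tau$ has a density if and only if $\tau\in E$ almost surely on $\{\tau<1\}$;
\item[{\em (ii)}] $\{p>0\}=E$ up to a Lebesgue null set;
\item[{\em (iii)}] $\nu$ is singular if and only if $|E|=0$.
\end{enumerate}
Moreover, for a.e.\ $t\in E$ one has $J_L(t)<\infty$ for all sufficiently large $L$.
\end{thm}

\begin{rem}
(i) If $g$ is $1/2$-H\"older, then $g_L=g$ for large $L$, and finiteness of $J_L(t)$ is a square Dini condition of the type used in \cite{BEFS}.

(ii) Several ideas in the proof have precedents. Covering the boundary by graphs to which Theorem~\ref{th:LM} applies is the method of \cite{BEFS}. Lemma~\ref{lem:contact} is a probabilistic form of an argument known for harmonic measure \cite{Wu,AAM}. Square function estimates for level sets were introduced in \cite{BHMN}, and the integrated density $V$ below is familiar from the inverse first passage problem \cite{EJ}. The arguments of \cite{BHMN,BEFS} rest on boundary Harnack inequalities for H\"older graphs. Lemmas~\ref{lem:linear}--\ref{lem:energy} take the place of these and need no regularity of $g$.
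\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that $\nu$ and Lebesgue measure have the same null sets in $E$. This uses the following comparison of two boundaries that touch.

\begin{lem}
\label{lem:contact}
Let $f_1$ be continuous, $f_2\in\Hol_L$, and $f_1=f_2$ on a compact set $B\subset(0,1)$. If $B$ is $f_2$-null, then it is $f_1$-null.
\end{lem}

\begin{proof}
Start $W$ below $f_1(0)$, write $\tau_1=\tau_{f_1}$, and let $Z_s:=\Pr(\tau_1\in B\,|\,\mathcal F_s)$ in the Brownian filtration. This is a continuous martingale. For rational $r>0$ let $\sigma=\sigma_r:=\inf\{s\ge r:W_s\ge f_2(s)\}$. We claim that
\[
Z_\sigma\le\Phi(L)<1\quad\mbox{on }\{\sigma<\tau_1\}.
\]
On this event $\sigma\notin B$. If $B$ has no point after $\sigma$, then $Z_\sigma=0$. Otherwise let $b$ be the first such point. With conditional probability $1-\Phi(L)$ we have $W_b>W_\sigma+L\sqrt{b-\sigma}\ge f_2(b)=f_1(b)$. In that case $\tau_1$ lies in $(\sigma,b)$, which does not meet $B$. This proves the claim.

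On $\{\tau_1\in B\}$ we have $Z_{\tau_1}=1$, so $Z>\Phi(L)$ on $[r,\tau_1]$ for some rational $r\in(0,\tau_1)$. For this $r$ the claim gives $\sigma_r\ge\tau_1$. Since $W_{\tau_1}=f_2(\tau_1)$, we get $r<\sigma_r=\tau_1\in B$. But $B$ is $f_2$-null, so each event $\{r<\sigma_r\in B\}$ has probability zero.
\end{proof}

The set $E$ is a countable union of the sets $K=\{t\in[1/N,1-1/N]:J_L(t)\le N\}$, which are compact by Fatou's lemma. Fix a non-empty one and put $f=g_L$. Then $f=g$ on $K$, and
\[
\int_\R\frac{(f(s)-f(t))^2}{(s-t)^2}\,ds\le N+2L^2,\qquad t\in K.
\]
Let $\hat f$ be the continuous function that equals $f$ on $K$, is linear on the bounded components of $\R\setminus K$, and is constant on the two unbounded ones. We check that Theorem~\ref{th:LM} applies to $\hat f$.

Write $\rho(t)=\dist(t,K)$ and let $t^*$ be a point of $K$ nearest to $t$. On a component of length $l$ the slope of $\hat f$ is at most $L/\sqrt l$ in absolute value. Hence
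\[
|\hat f(t)-f(t^*)|\le L\sqrt{\rho(t)},\qquad |\hat f(t)-f(t)|\le2L\sqrt{\rho(t)}.
\]
Let $\rho(s)\le\rho(t)$. If $|s-t|<\rho(t)$, then $s$ and $t$ lie in the same component, and $|\hat f(s)-\hat f(t)|\le L|s-t|/\sqrt{2\rho(t)}$. If $|s-t|\ge\rho(t)$, then $|s-t^*|\le2|s-t|$ and
\[
|\hat f(s)-\hat f(t)|\le|f(s)-f(t^*)|+3L\sqrt{\rho(t)}.
\]
It follows that $\hat f\in\Hol_{5L}$ and that, for every $t$,
\[
\int_{\{s:\,\rho(s)\le\rho(t)\}}\frac{(\hat f(s)-\hat f(t))^2}{(s-t)^2}\,ds\le L^2+8(N+2L^2)+36L^2 .
\]
By symmetry in $s$ and $t$, this gives $[\hat f]<\infty$.

Now let $B\subset K$ be compact. If $|B|=0$, then $B$ is $\hat f$-null by Theorem~\ref{th:LM}, and so $g$-null by Lemma~\ref{lem:contact}. Conversely, let $B$ be $g$-null. Since $f\le g$ with equality on $B$, the event $\tau_f\in B$ implies $\tau_g=\tau_f$. So $B$ is $f$-null. By Lemma~\ref{lem:contact} it is $\hat f$-null, and therefore $|B|=0$. Lemma~\ref{lem:null} and inner regularity now show that $\nu$ is equivalent to Lebesgue measure on $E$.

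It remains to prove that
\begin{equation}
\label{eq:goal}
\mbox{for a.e.\ $t$ with $p(t)>0$, one has $J_L(t)<\infty$ for all large $L$.}
\end{equation}
It is convenient to reflect the picture and to randomise the starting point. Put $\gamma:=g(0)-g$. Consider Brownian particles $z_0+W_t$, with $z_0$ distributed according to the measure $z_0\,dz_0$ on $(0,\infty)$, absorbed at the lower boundary $\gamma$. A particle has been absorbed by time $t$ exactly when $z_0\le S_t:=\max_{s\le t}(\gamma(s)-W_s)$. Thus
\[
F(t):=\tfrac12\Exp S_t^2,\qquad V(t,z):=\tfrac12\Exp\big[\max(S_t,z-W_t)^2\big]
\]
are, respectively, the mass absorbed by time $t$, and the mass that is either absorbed or below $z$ at time $t$. By Lemma~\ref{lem:null} the measure $dF$ is equivalent to $\nu$ on $(0,1)$. So $\{F'>0\}=\{p>0\}$ up to a Lebesgue null set.

The function $V$ is continuous, convex in $z$, and equal to $F(t)$ for $z\le\gamma(t)$. Its left derivative in $z$,
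\[
u(t,z):=\Exp\big[z-W_t;\ z-W_t+W_s>\gamma(s)\mbox{ for all }s\le t\big],
\]
is the density of the surviving particles. For $0<t<1$ it is positive exactly on $D:=\{(t,z):0<t<1,\ z>\gamma(t)\}$. It is non-decreasing in $z$, and log-concave in $z$ by Pr\'ekopa's theorem. As $z\to\infty$ we have $V\sim z^2/2$ and $u\sim z$, uniformly in $t$. For $s_1<s_2$ and $r=s_2-s_1$,
\begin{equation}
\label{eq:Vtime}
V(s_1,z)\le\Exp V(s_1,z+W_r)\le V(s_2,z)\le\Exp V(s_1,z+W_r)+F(s_2)-F(s_1).
\end{equation}
The first inequality is Jensen's. The other two hold because $V(s_2,z)-\Exp V(s_1,z+W_r)$ is the mass of those particles absorbed during $(s_1,s_2]$ whose free paths are above $z$ at time $s_2$.

Call $\gamma$ \emph{smooth} if it is $C^\infty$ and vanishes near $0$. In that case $u$ is the classical solution of $u_t=\frac12u_{zz}$ with initial value $z$ and zero boundary values. It is smooth up to the boundary, $u_z>0$ by the strong maximum principle and Hopf's lemma, and $u_z(t,\gamma(t))=2F'(t)$. Consequently $V_t=\frac12V_{zz}$ in $D$. A general $\gamma$ is a uniform limit of smooth ones. The corresponding functions $F$ and $V$ converge locally uniformly. Since the approximations to $V$ solve the heat equation, all their derivatives converge locally uniformly in $D$, and $V$ solves it there too.

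For an integer $A\ge2$, let $K$ now denote the compact set of those $t\in[1/A,1-1/A]$ for which
\begin{equation}
\label{eq:K}
A^{-1}|s-t|\le2|F(s)-F(t)|\le A|s-t|\quad\mbox{for all }s\in[0,1].
\end{equation}
Every $t\in(0,1)$ with $0<F'(t)<\infty$ belongs to one of these sets. So we fix $A$ with $K\ne\emptyset$, and it suffices to prove that $\int_KJ_L(t)dt<\infty$ for all large $L$.

\begin{lem}
\label{lem:linear}
For $t\in K$ and $y>0$ one has $y/A\le u(t,\gamma(t)+y)\le Ay$.
\end{lem}

\begin{proof}
Let $\gamma$ first be smooth. For $c>0$ put $Q:=V-u^2/(2c)-ct/2$. In $D$ we have $Q_z=u(c-u_z)/c$ and
\[
Q_t-\tfrac12Q_{zz}=\frac{u_z^2-c^2}{2c}=-\frac{u_z+c}{2u}\,Q_z .
\]
So $Q$ obeys the weak maximum and minimum principles. On the boundary $Q=F(t)-ct/2$. Also $Q(0,z)=(1-1/c)z^2/2$, and for $c\ne1$ this is the asymptotic form of $Q(t,z)$ as $z\to\infty$. As $F(0)=0$, we obtain for $(t,z)\in D$
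\begin{align*}
Q(t,z)&\le\max_{s\le t}\big(F(s)-cs/2\big)\quad\mbox{if }c<1,\\
Q(t,z)&\ge\min_{s\le t}\big(F(s)-cs/2\big)\quad\mbox{if }c>1.
\end{align*}
These inequalities pass to the limit, so they hold for every continuous $\gamma$.

Let $t\in K$ and take $c=1/A$ and $c=A$ respectively. By \eqref{eq:K} both extrema are attained at $s=t$. Therefore the positive function $m(y):=V(t,\gamma(t)+y)-F(t)$ satisfies $(m')^2/A\le2m\le A(m')^2$. This says that the derivative of $\sqrt{2m}$ lies between $A^{-1/2}$ and $A^{1/2}$. Since $m(0)=0$, the same is true of $\sqrt{2m}/y$. The product of these two quantities is $m'(y)/y$, which proves the lemma.
\end{proof}

The next lemma extends this estimate to times near $K$.

\begin{lem}
\label{lem:cone}
Let $C_0:=84A^2$, $t\in K$, $s\in(0,1)$ and $y>0$. If $y\ge C_0|s-t|^{1/2}$, then
\begin{equation}
\label{eq:cone}
y/(4A)\le u(s,\gamma(t)+y)\le3Ay .
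\end{equation}
If $y\ge2C_0|s-t|^{1/2}$, then $u_z(s,\gamma(t)+y)$ lies between two positive constants depending only on $A$.
\end{lem}

\begin{proof}
Write $V(s;y)$ and $u(s;y)$ for the values at $(s,\gamma(t)+y)$. Put $r=|s-t|$ and $s_1=\min(s,t)$. For $y\ge0$ we have
\[
u(s_1;y)\le2A(y+\sqrt r).
\]
If $s_1=t$, this follows from Lemma~\ref{lem:linear}. If $s<t$, then convexity, \eqref{eq:Vtime}, Lemma~\ref{lem:linear} and \eqref{eq:K} give
\[
u(s;y)\le\frac{V(t;2y+\sqrt r)-F(s)}{y+\sqrt r}\le\frac{A(2y+\sqrt r)^2+Ar}{2(y+\sqrt r)}\le2A(y+\sqrt r).
\]
Using \eqref{eq:Vtime} again, we get for $y\ge\sqrt r$
\[
|V(s;y)-V(t;y)|\le\Exp\big[|W_r|\,u(s_1;y+|W_r|)\big]+Ar/2\le7Ay\sqrt r .
\]
By convexity, $u(s;y)$ lies between the difference quotients of $V(s;\cdot)$ over $[y/2,y]$ and over $[y,2y]$. So for $y\ge2\sqrt r$ Lemma~\ref{lem:linear} yields
\[
y/(2A)-21A\sqrt r\le u(s;y)\le2Ay+21A\sqrt r,
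\]
and \eqref{eq:cone} follows.

Now let $y\ge2C_0\sqrt r$. By \eqref{eq:cone}, $u(s;24A^2y)\ge2u(s;y)$ and $u(s;y)\le24A^2u(s;y/2)$. Concavity of $\log u(s;\cdot)$ then gives
\[
\frac{\log2}{24A^2y}\le\frac{u_z(s;y)}{u(s;y)}\le\frac{2\log(24A^2)}{y}.
\]
Together with \eqref{eq:cone}, this proves the last assertion.
\end{proof}

\begin{lem}
\label{lem:energy}
For every continuous $\gamma$ and every $\Lambda>0$,
\[
\iint_{D\cap\{u<\Lambda\}}\frac{u\,u_{zz}^2}{(1+u_z)^3}\,dz\,dt<\infty .
\]
\end{lem}

\begin{proof}
By Fatou's lemma it is enough to bound the integral for smooth $\gamma$ in terms of $\Lambda$ and $\max|\gamma|$. For $\lambda\ge0$ define $\xi(t,\lambda)\ge\gamma(t)$ by $u(t,\xi)=\lambda$, and put $w(t,\lambda):=u_z(t,\xi(t,\lambda))$. Then
\begin{equation}
\label{eq:level}
\xi_\lambda=\frac1{u_z},\qquad \xi_t=-\frac{u_{zz}}{2u_z},\qquad \xi_{\lambda\lambda}=-\frac{u_{zz}}{u_z^3}.
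\end{equation}
Since $u_{zz}=ww_\lambda$ and $u_{zzz}=w(ww_\lambda)_\lambda$, we find that $w_t=\frac12u_{zzz}+u_{zz}\xi_t=\frac12w^2w_{\lambda\lambda}$.

The Legendre transform $V^*(t,\lambda):=\sup_z(\lambda z-V(t,z))=\lambda\xi-V(t,\xi)$ satisfies $V^*_t=-w/2$. Also $V^*(0,\lambda)=\lambda^2/2$ and $V^*(1,\lambda)\ge\lambda\gamma(1)-F(1)$. Hence
\begin{equation}
\label{eq:L1}
\int_0^1w(t,\lambda)dt\le\lambda^2+2F(1)-2\lambda\gamma(1),\qquad\lambda\ge0 .
\end{equation}

Let $\Gamma(w):=\frac12\int_0^wv^2(1+v)^{-2}dv$, so that $0\le\Gamma(w)\le w/2$. The equation for $w$ gives
\[
\partial_t\frac{w}{1+w}=\Gamma'(w)w_{\lambda\lambda}=\partial_\lambda^2\Gamma(w)-\frac{w\,w_\lambda^2}{(1+w)^3}.
\]
Take a smooth, compactly supported $\theta\ge0$ on $[0,\infty)$ with $\theta(\lambda)=\lambda$ on $[0,\Lambda]$. Multiplying by $\theta$ and integrating by parts, we get
\[
\int_0^1\!\!\int_0^\infty\frac{\theta\,w\,w_\lambda^2}{(1+w)^3}\,d\lambda\,dt
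\le\int_0^1\Gamma(w(t,0))dt+\int_0^1\!\!\int_0^\infty\theta''\,\Gamma(w)\,d\lambda\,dt+\int_0^\infty\theta\,d\lambda .
\]
By \eqref{eq:L1} the right-hand side is bounded as required. The substitution $\lambda=u(t,z)$ turns the part of the left-hand side with $\lambda<\Lambda$ into the integral in the lemma.
\end{proof}

We can now prove \eqref{eq:goal}. By \eqref{eq:cone}, $u$ is positive at $(s,\gamma(t)+C_0|s-t|^{1/2})$ for $t\in K$ and $s\ne t$. This means that $g(s)\ge g(t)-C_0|s-t|^{1/2}$. So for any $L\ge C_0$ we have $g_L=g$ on $K$. Fix such an $L$ and put $f:=g(0)-g_L$. Then $f\in\Hol_L$ and $f=\gamma$ on $K$.

Let $\rho(s)=\dist(s,K)$ and $C_1:=6AC_0$, and apply Lemma~\ref{lem:cone} with $t$ a point of $K$ nearest to $s$. For $\lambda>C_1\sqrt{\rho(s)}$ the equation $u(s,\xi)=\lambda$ has a unique solution $\xi(s,\lambda)$, and
\[
2C_0\sqrt{\rho(s)}<\xi(s,\lambda)-\gamma(t)\le4A\lambda .
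\]
Thus $|\xi(s,\lambda)-f(s)|\le C\lambda$, and $u_z(s,\xi)$ is bounded above and away from zero. By the implicit function theorem $\xi$ is smooth and satisfies \eqref{eq:level}. Lemma~\ref{lem:energy} therefore gives
\begin{equation}
\label{eq:square}
\int_0^1\int_{C_1\sqrt{\rho(s)}}^{6C_1}\lambda\,(\xi_s^2+\xi_{\lambda\lambda}^2)\,d\lambda\,ds<\infty .
\end{equation}
For $0<s<1$ and $\rho(s)/4<h<2$ define
\[
T(s,h):=2\xi(s,\lambda)-\xi(s,2\lambda),\qquad\lambda=2C_1\sqrt h .
\]
Here $dh$ is a constant multiple of $\lambda\,d\lambda$, and
\[
T_h^2=\frac{C}{\lambda^2}\big(\xi_\lambda(s,\lambda)-\xi_\lambda(s,2\lambda)\big)^2\le\frac C\lambda\int_\lambda^{2\lambda}\xi_{\lambda\lambda}(s,v)^2dv .
\]
So \eqref{eq:square} and Fubini's theorem show that $\iint(T_s^2+T_h^2)\,dh\,ds<\infty$. Also $|T(s,h)-f(s)|\le C\sqrt h$.

As $\rho$ is Lipschitz, the function $(s,h)\mapsto T(s,\rho(s)+h)$ belongs to $W^{1,2}((0,1)^2)$. Its trace $\varphi(s)=\lim_{h\downarrow0}T(s,\rho(s)+h)$ satisfies $|\varphi-f|\le C\sqrt\rho$, and in particular $\varphi=f$ on $K$. Therefore
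\[
\int_KJ_L(t)dt\le2\int_0^1\!\!\int_0^1\frac{(\varphi(s)-\varphi(t))^2}{(s-t)^2}\,ds\,dt+C\int_{(0,1)\setminus K}\rho(s)\int_K\frac{dt}{(s-t)^2}\,ds .
\]
The first term is finite by the trace theorem. In the second, the inner integral is at most $2/\rho(s)$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{th:main}.
\end{proof}

We turn to conditions that restrict only how fast the boundary can fall. A \emph{modulus} is a continuous, non-decreasing, concave function $\omega$ on $[0,1]$ with $\omega(0)=0$. Put
\[
\psi(z):=z^2\log(e+1/z),\qquad \Int(\omega):=\int_0^1\psi\Big(\frac{\omega(h)}{\sqrt h}\Big)\frac{dh}h ,
\]
with $\psi(0)=0$. The function $\psi(z)/z$ increases and $\psi(z)/z^2$ decreases. Consider the condition
\begin{equation}
\label{eq:onesided}
g(t)-g(t+h)\le\omega(h),\qquad0\le t<t+h\le1 .
\end{equation}

\begin{thm}
\label{th:onesided}
Let $\omega$ be a modulus.
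\begin{enumerate}
\item[{\em (i)}] If $\Int(\omega)<\infty$, then for every continuous boundary satisfying \eqref{eq:onesided} the time $\tau$ has a density, and it is positive a.e.
\item[{\em (ii)}] If $\Int(\omega)=\infty$, then there is a $1/2$-H\"older boundary satisfying \eqref{eq:onesided} for which $\nu$ is singular.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) we approximate the boundary from inside by regular ones with large contact sets, an idea that goes back to \cite{DJ} for harmonic measure. Under Brownian scaling by $r\le1$ the modulus becomes $\omega_r(h)=\omega(rh)/\sqrt r$, and $\Int(\omega_r)\le\Int(\omega)$.

\begin{lem}
\label{lem:envelope}
Let a continuous function $g$ satisfy \eqref{eq:onesided}, with $\Int(\omega)\le N$ and $g(1)-g(0)\le N$. Then $|\{t\in[0,1]:g_L(t)<g(t)\}|\le C(N)/L^2$ and $[g_L]\le C(N,L)$.
\end{lem}

\begin{proof}
Any $j$ non-overlapping intervals in $[0,1]$ can be completed to a partition into at most $3j$ intervals. By concavity of $\omega$, the negative increments of $g$ over this partition have total size at most $3j\omega(1/j)$. So the absolute increments sum to at most $N+6j\omega(1/j)$. It follows that the $j$-th largest absolute increment of $g$ over any family of non-overlapping intervals is at most
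\[
\delta_j:=N/j+6\omega(1/j).
\]
Since $\omega(h)/\sqrt h\ge\frac12\sqrt j\,\omega(1/j)$ on $[1/(j+1),1/j]$, we have
\begin{equation}
\label{eq:delta}
\sum_j\delta_j^2\le\sum_jj^{-1}\psi(\sqrt j\,\delta_j)\le C(N).
\end{equation}
If $g_L(t)<g(t)$, then $t$ is an endpoint of an interval $\Delta$ over which the absolute increment of $g$ exceeds $L|\Delta|^{1/2}$. By Vitali's covering lemma, the set of such $t$ has measure at most $5L^{-2}\sum_j\delta_j^2$. This is the first assertion.

The function $g_L$ is an infimum of translates of $g$ plus constants, so it also satisfies \eqref{eq:onesided}. Rescaling its restriction to a subinterval of $[0,1]$ gives a function $f\in\Hol_L$ on $[0,1]$. The bounds above apply to $f$, with $\omega_r$ and $\max(N,L)$ in place of $\omega$ and $N$. Grouping the values of $t$ by their residue modulo $h$, we get
\[
\int_0^{1-h}(f(t+h)-f(t))^2dt\le h\sum_{j\le1/h}\min(L^2h,\delta_j^2).
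\]
Hence
\begin{align*}
\int_0^1\!\!\int_0^1\frac{(f(s)-f(t))^2}{(s-t)^2}\,ds\,dt
&\le2\sum_j\int_0^{1/j}\min(L^2h,\delta_j^2)\frac{dh}h\\
&\le2\sum_j\delta_j^2\Big(1+\log^+\frac{L^2}{j\delta_j^2}\Big),
\end{align*}
which is at most $C(N,L)$ by \eqref{eq:delta}. This deals with the intervals inside $[0,1]$. Extension by constants adds at most $4L^2$ to the supremum defining $[g_L]^2$.
\end{proof}

Let $\Int(\omega)<\infty$. A $g$-null subset of $\{g_L=g\}$ is $g_L$-null, so it has measure zero by Lemma~\ref{lem:envelope} and Theorem~\ref{th:LM}(i). The sets $\{g_L=g\}$ cover almost all of $(0,1)$. Hence $p>0$ a.e.

Now let $B\subset(0,1)$ with $|B|=0$. We must show that $\Pr(\tau_g\in B)=0$ for a Brownian motion started below $g(0)$. By concavity,
\[
\frac{\omega(h)^2}{2h}\le\int_{h/2}^h\frac{\omega(s)^2}{s^2}\,ds\le\Int(\omega).
\]
So we can fix $\eta\in(0,1/4]$ such that
\[
\omega(\eta y^2)\le y/4\quad\mbox{for }0<y\le1,\qquad \Pr_0\Big(\max_{s\le\eta}|W_s|\ge1/4\Big)\le1/4 .
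\]
Let $Y_s:=g(s)-W_s$ and $\sigma_0:=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $Y$ equals $Y_{\sigma_k}/2$ or $2Y_{\sigma_k}$. As $g$ is constant after time $1$, we have $\tau_g<\infty$ almost surely. By continuity, $\sigma_k\uparrow\tau_g$ and $Y_{\sigma_k}\to0$. When $y:=Y_{\sigma_k}\le1$, call the index $k$ \emph{good} if
\[
g(\sigma_k+\eta y^2)\le g(\sigma_k)+2y,
\]
and \emph{bad} otherwise.

Suppose that $k$ is bad and that $W$ moves by less than $y/4$ during the next $\eta y^2$ units of time. Then $Y$ stays above $y/2$ and ends above $2y$. So at a bad index the next increment of $\log_2Y_{\sigma_k}$, which is $\pm1$, has conditional mean at least $1/2$. If all large $k$ were bad, the strong law for bounded martingale differences would give $Y_{\sigma_k}\to\infty$. Hence almost surely there are infinitely many good indices.

At a good index put $r=\eta y^2$, $b=\eta^{-1/2}\ge2$ and
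\[
\tilde g(v):=(g(\sigma_k+rv)-W_{\sigma_k})/\sqrt r,\qquad0\le v\le1 .
\]
Then $\tilde g(0)=b$, $\tilde g\ge3b/4$, $\tilde g(1)-\tilde g(0)\le2b$, and $\tilde g$ satisfies \eqref{eq:onesided} with $\omega_r$. By Lemma~\ref{lem:envelope} there are non-random $L$ and $C$, independent of $k$, with $|\{\tilde g_L<\tilde g\}|\le1/4$ and $[\tilde g_L]\le C$. Also $1\le\tilde g_L(0)\le b$. The set
\[
\{v\in[1/2,1]:\tilde g_L(v)=\tilde g(v),\ \sigma_k+rv\notin B\}
\]
has measure at least $1/4$, and a first passage through $\tilde g_L$ in this set is also a first passage through $\tilde g$. So Theorem~\ref{th:LM}(ii) gives $\Pr(\tau_g\in B\,|\,\mathcal F_{\sigma_k})\le1-\kappa$ at every good index, with a fixed $\kappa>0$. By L\'evy's zero-one law these conditional probabilities tend to $1$ almost surely on $\{\tau_g\in B\}$. That event therefore has probability zero, which proves (i).

For (ii) we add up saw-tooth functions with random phases. Let $\Int(\omega)=\infty$, $r_n:=2^{-n}$ and $a_n:=\min(\omega(r_n)/\sqrt{r_n},1/4)$ for $n\ge0$. Then $\sum_n\psi(a_n)=\infty$. We keep only the scales in
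\[
\mathcal S:=\{n:a_m\le2^{|m-n|/4}a_n\mbox{ for all }m\}.
\]
For each $m$, an index $n$ maximising $2^{-|m-n|/4}a_n$ lies in $\mathcal S$. It satisfies $a_m\le2^{-|m-n|/4}a_n$, and so $\psi(a_m)\le2^{-|m-n|/4}\psi(a_n)$. Hence $\sum_{n\in\mathcal S}\psi(a_n)=\infty$. From now on all indices lie in $\mathcal S$. Put $b_n:=a_n\sqrt{r_n}\le\omega(r_n)$. For $m<n$,
\begin{equation}
\label{eq:geom}
b_n\le2^{-(n-m)/4}b_m,\qquad b_m/r_m\le2^{-(n-m)/4}b_n/r_n .
\end{equation}

Let $\varphi_n$ have period $r_n$, rise linearly from $0$ to $b_n$ in time $b_n^2=a_n^2r_n$, and fall linearly to $0$ during the rest of the period. For $0<h\le1$ and arbitrary points $t_n$, \eqref{eq:geom} and the monotonicity of $\omega(h)$ and $\omega(h)/h$ give
\begin{align*}
\sum_n\big(\varphi_n(t_n)-\varphi_n(t_n+h)\big)^+&\le\sum_nb_n\min(1,2h/r_n)\le C_2\,\omega(h),\\
\sum_n\big|\varphi_n(t_n)-\varphi_n(t_n+h)\big|&\le\sum_n\min(b_n,h/b_n)\le C_2\sqrt h,
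\end{align*}
with an absolute constant $C_2$. Take independent random variables $U_n$, uniform on $(0,1)$, and $\varepsilon_n$, uniform on $\{0,1\}$. Then
\[
g(t):=x+1+C_2^{-1}\sum_n\varepsilon_n\varphi_n(t-r_nU_n)
\]
belongs to $\Hol_1$ and satisfies \eqref{eq:onesided}. In particular $g_L=g$ for all $L$. By Fubini's theorem and Theorem~\ref{th:main}(iii), it suffices to show that $J_1(t)=\infty$ almost surely for each fixed $t\in(0,1)$. Put
\[
e_n(h):=\big(\varphi_n(t-h-r_nU_n)-\varphi_n(t-r_nU_n)\big)/h,\qquad0<h<t .
\]
We will show that $\sum_n\varepsilon_ne_n\notin L^2(0,t)$ almost surely.

Let $r_nv_n$ be the time elapsed at $t$ since the last peak of $\varphi_n(\cdot-r_nU_n)$. The $v_n$ are independent and uniform on $(0,1)$. Suppose that $r_n<t$ and $a_n^2\le v_n\le1/4$. Then $\varphi_n(t-r_nU_n)\ge2b_n/3$. The last zero is at distance $h_0=r_n(v_n+a_n^2)\le2r_nv_n$ from $t$, and $\varphi_n(t-h-r_nU_n)\le b_n/3$ for $h_0\le h\le h_0+r_nv_n$. Therefore, whenever $r_n<t$,
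\[
81\|e_n\|_{L^2(0,t)}^2\ge\zeta_n:=\frac{a_n^2}{v_n}\,\mathbf 1\{a_n^2\le v_n\le1/4\}.
\]
The $\zeta_n$ are independent, take values in $[0,1]$, and have means $a_n^2\log(1/(4a_n^2))\ge\psi(a_n)/2$. So $\sum_n\|e_n\|^2_{L^2(0,t)}=\infty$ almost surely. Fix the $U_n$ so that this holds.

Each $e_n$ is bounded, so $\{\sum_n\varepsilon_ne_n\in L^2(0,t)\}$ is a tail event. Suppose it has probability one. The same is then true with $1-\varepsilon_n$ in place of $\varepsilon_n$, so $\Sigma:=\sum_n(2\varepsilon_n-1)e_n\in L^2(0,t)$ almost surely. On $(\delta,t)$ the series converges uniformly, and $\chi:=\|\Sigma\|^2_{L^2(\delta,t)}$ satisfies
\[
\Exp\chi=\sum_n\|e_n\|^2_{L^2(\delta,t)},\qquad\Exp\chi^2\le3(\Exp\chi)^2 .
\]
The Paley--Zygmund inequality gives $\Pr(\chi\ge\frac12\Exp\chi)\ge1/12$. Letting $\delta\downarrow0$, we find that $\Sigma\notin L^2(0,t)$ with probability at least $1/12$. This contradiction shows that the tail event has probability zero, and (ii) is proved.
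\end{proof}

\begin{rem}
The process $X$ enters this section only through Lemma~\ref{lem:null}. So both theorems hold for every process whose law on $[0,1]$ is equivalent to that of the Brownian motion started at $x$. This includes time-inhomogeneous diffusions with a bounded Borel drift $\mu(t,y)$. For such processes, lower boundaries are covered by passing to $-X$ and $-g$.
\end{rem}

\section{Bounds for the First Passage Time Density}
\label{sec:bounds}

Let $M(t)$ and $M^*(t)$ be the essential infimum and supremum of $\beta$ over $\{y\in I:y\le\max_{s\le t}g(s)\}$. For $a>0$ and $t\in(0,1)$, let $\ell=\ell_{a,t}$ be the linear function with $\ell(0)=\xb+a$ and $\ell(t)=g(t)$. Define the kernel
\[
k_{a,t}(s):=\frac1{\sqrt{2\pi}}\Big(\frac{t}{s(t-s)}\Big)^{3/2}\exp\Big\{-\frac{a^2(t-s)}{2st}\Big\},\qquad0<s<t,
\]
and, for a continuous function $f$ on $[0,t]$,
\[
\Theta_a(f,t):=\limsup_{y\downarrow0}\int_0^t(f(s)-\ell(s))\,k_{a,t}(s)\,e^{-y^2/(2(t-s))}ds .
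\]
By monotone convergence, $\Theta_a(f,t)=\int_0^t(f-\ell)k_{a,t}\,ds$ whenever this integral exists in $[-\infty,\infty]$.

\begin{thm}
\label{th:upper}
Let $g$ be any continuous boundary. For a.e.\ $t\in(0,1)$ with $M(t)>-\infty$, and for all $a>0$,
\begin{equation}
\label{eq:upper}
p(t)\le B_a(g,t):=\frac at\,q(t,x,g(t))\,e^{G(g(t))-G(x)-(t/2)M(t)+\Theta_a(g,t)} .
\end{equation}
\end{thm}

\begin{rem}
(i) Suppose that $g(t+h)-g(t)\ge-K^-h$ for all $t$ and $h>0$ in question, which is one half of the Lipschitz condition of \cite[Theorem~3.1]{DB}. Then $\tau$ has a density by Theorem~\ref{th:onesided}. For $a=g(t)+K^-t-\xb$, the right-hand side of \eqref{eq:upper} is the bound of that theorem multiplied by $e^{\Theta_a(g,t)}$. For this $a$ we have $g\le\ell$ on $[0,t]$, so $\Theta_a(g,t)<0$ unless $g=\ell$ there.

(ii) The parameter $a$ is free, and may be optimised separately for each $t$.
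\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
As in \cite{DB}, we condition on the position at time $t$ and reduce to a Brownian bridge. We then use the following lemma instead of a monotone comparison with a line.

\begin{lem}
\label{lem:bridge}
Let $Y$ be a Brownian bridge on $[0,t]$ from $a>0$ to $y>0$. For a continuous $\varphi$ put $P(\varphi):=\Pr(Y+\varphi>0\mbox{ on }[0,t])$, so that $P(0)=1-e^{-2ay/t}$, and let
\[
D_y(\varphi):=\frac{2ay}{tP(0)}\int_0^t\varphi(s)\,k_{a,t}(s)\,e^{-\frac{y^2}{2(t-s)}+\frac{y^2-2ay}{2t}}\,ds .
\]
Then $P(\varphi)\le P(0)e^{D_y(\varphi)}$. If $\varphi$ is Lipschitz and $\varphi(0)=\varphi(t)=0$, then also
\[
P(\varphi)\ge P(0)\exp\Big\{D_y(\varphi)-\frac12\int_0^t\varphi'(s)^2ds\Big\}.
\]
\end{lem}

\begin{proof}
Let $m$ be the minimum of $Y$ and $\sigma$ its location. By \cite[Proposition~2.8.15]{KS}, the pair $(m,\sigma)$ has density
\[
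j(z,s)=2\sqrt{2\pi t}\;e^{(a-y)^2/(2t)}\,h_{a-z}(s)\,h_{y-z}(t-s),\qquad z<\min(a,y),
\]
where $h_c(s)=c(2\pi s^3)^{-1/2}e^{-c^2/(2s)}$. This density is bounded and continuous for $z$ near $0$, and $\int_0^t\varphi(s)j(0,s)ds=P(0)D_y(\varphi)$. So, as $\theta\to0$ from either side,
\begin{equation}
\label{eq:tangent}
P(\theta\varphi)\le\Pr(m+\theta\varphi(\sigma)>0)=P(0)\big(1+\theta D_y(\varphi)+o(\theta)\big).
\end{equation}
By Pr\'ekopa's theorem, $\log P(\theta\varphi)$ is concave in $\theta$. Its increment over $[0,1]$ is therefore at most its difference quotient over $[0,\theta]$. Letting $\theta\downarrow0$ and using \eqref{eq:tangent} gives the upper bound.

Under the extra assumptions, the Cameron--Martin formula gives
\[
\log P(\theta\varphi)+\frac{\theta^2}2\int_0^t\varphi'(s)^2ds=\log\Exp\Big[e^{\theta\int_0^t\varphi'dY};\,m>0\Big].
\]
This function is convex in $\theta$. Its increment over $[0,1]$ is at least its difference quotient over $[-\theta,0]$, and \eqref{eq:tangent} now gives the lower bound.
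\end{proof}

On $\{\tau=t\}$ the density \eqref{eq:girsanov} at time $\tau$ is at most $e^{G(g(t))-G(x)-(t/2)M(t)}$. So it suffices to prove that the reference process satisfies
\begin{equation}
\label{eq:ref}
p(t)\le c_0:=(a/t)\,q(t,x,g(t))\,e^{\Theta_a(g,t)} .
\end{equation}
By Theorem~\ref{th:main} we may assume that $J_L(t)<\infty$ for some $L$, and that the distribution function of $\tau$ has derivative $p(t)$ at $t$. We may also assume that $c_0<\infty$.

First we note that
\begin{equation}
\label{eq:flat}
g(t+h)\ge g(t)-o(\sqrt h),\qquad h\downarrow0 .
\end{equation}
Indeed, suppose that $g_L(t+h)\le g(t)-\delta\sqrt h$, where $0<\delta<1$. Then $g_L\le g(t)-\delta\sqrt h/2$ on an interval of length $\delta^2h/(4L^2)$ ending at $t+h$. So $(t,t+h)$ contributes at least $\delta^4/(16L^2)$ to $J_L(t)$, which is impossible for small $h$. Since $g\ge g_L$, \eqref{eq:flat} follows.

Let $v(y)$ be the density at $g(t)-y$ of the position at time $t$ on the event $\{\tau>t\}$. It equals $q(t,x,g(t)-y)$ times the probability that the bridge of the reference process stays below $g$. That probability is at most the corresponding one for a Brownian bridge from $\xb$ to $g(t)-y$. In case [B] this is the argument of \cite[Lemma~3.5]{DB}: given the endpoint of the underlying $d$-dimensional Brownian motion, its component in the direction of that endpoint is a Brownian bridge, which starts at or above $-x$ and does not exceed the Bessel process.

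Apply Lemma~\ref{lem:bridge} with $Y$ equal to $\ell$ minus the Brownian bridge, and with $\varphi=g-\ell$. Since $\limsup_{y\downarrow0}D_y(\varphi)=\Theta_a(g,t)$, we get
\[
\limsup_{y\downarrow0}v(y)/y\le2c_0 .
\]
Let $W_r^*$ be the maximum on $[0,r]$ of a Brownian motion started at zero. By the Markov property and \eqref{eq:flat}, there are numbers $\epsilon_r=o(\sqrt r)$ such that
\begin{equation}
\label{eq:short}
\Pr(t<\tau\le t+r)\le\int_0^\infty v(y)\,\Pr(W_r^*\ge y-\epsilon_r)\,dy+o(r).
\end{equation}
In case [B] this needs one more observation. Outside an event of probability $o(r)$, the Bessel process moves by at most $g(t)/4$ in time $r$. If it also reaches the boundary, it stays away from zero, so its drift contributes $O(r)$, which we absorb into $\epsilon_r$.

The function $v$ is bounded, and $\int_0^\infty y\Pr(W_r^*\ge y)dy=r/2$. So the right-hand side of \eqref{eq:short} is at most $c_0r+o(r)$. This proves \eqref{eq:ref} and the theorem.
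\end{proof}

A one-sided Dini condition turns \eqref{eq:upper} into a closed-form bound.

\begin{cor}
Let $g$ satisfy \eqref{eq:onesided} for a modulus with $\int_0^1\omega(h)h^{-3/2}dh<\infty$. Then $\tau$ has a density, and for a.e.\ $t$
\begin{align*}
p(t)\le{}&\frac{\max(g(t)-\xb,\sqrt{3t})}{t}\,q(t,x,g(t))\\
&\times\exp\Big\{G(g(t))-G(x)-\frac t2M(t)+\frac1{\sqrt{2\pi}}\int_0^t\frac{\omega(h)}{h^{3/2}}\,dh\Big\}.
\end{align*}
\end{cor}

\begin{proof}
By concavity, the assumption implies that $\omega(h)/\sqrt h$ is bounded. Since $\psi(z)\le Cz$ for bounded $z$, we have $\Int(\omega)<\infty$, and Theorem~\ref{th:onesided} applies. Take $a=\max(g(t)-\xb,\sqrt{3t})$ in \eqref{eq:upper}. Then $\ell\ge g(t)$ on $[0,t]$, so $g(s)-\ell(s)\le\omega(t-s)$. Also $a^2\ge3t$ and $t/s\le e^{(t-s)/s}$, so $k_{a,t}(s)\le(2\pi)^{-1/2}(t-s)^{-3/2}$.
\end{proof}

The second half of Lemma~\ref{lem:bridge} gives a lower bound of the same form. The Cameron--Martin formula has been used to compare boundaries before; see \cite{NFK,Liang}.

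\begin{thm}
\label{th:lower}
In case {\em [A]}, let $g$ be continuous and differentiable a.e. For a.e.\ $t$ with $M^*(t)<\infty$ the following holds. If $f\le g$ is a Lipschitz function on $[0,t]$ with $f(t)=g(t)$ and $a:=f(0)-x>0$, then
\[
p(t)\ge\frac at\,q(t,x,g(t))\exp\Big\{G(g(t))-G(x)-\frac t2M^*(t)+\Theta_a(f,t)-\frac12\int_0^t(f'-\ell')^2ds\Big\}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:girsanov} it suffices to treat the Brownian motion. Let $c_1$ be the claimed bound in that case. Take $t$ at which $g$ is differentiable and the distribution function of $\tau$ has derivative $p(t)$. A bridge that stays below $f$ also stays below $g$. The function $\varphi=f-\ell$ is Lipschitz and vanishes at $0$ and $t$, so $D_y(\varphi)\to\Theta_a(f,t)$ by dominated convergence. Lemma~\ref{lem:bridge} then gives $\liminf_{y\downarrow0}v(y)/y\ge2c_1$. Since $g(t+h)\le g(t)+Ch$,
\[
\Pr(t<\tau\le t+r)\ge\int_0^\infty v(y)\,\Pr(W^*_r\ge y+Cr)\,dy\ge c_1r+o(r).\qedhere
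\]
\end{proof}

\begin{rem}
For a linear $f$ the last two terms in the exponent vanish, and one recovers the lower bound of \cite[Theorem~3.8]{DB}. If $\mu$ is constant and $g$ is Lipschitz, we may take $f=g$. With $a=g(0)-x$, so that $\ell$ is the chord of $g$ over $[0,t]$, this gives
\begin{equation}
\label{eq:sandwich}
\exp\Big\{-\frac12\int_0^t(g'-\ell')^2ds\Big\}\le\frac{p(t)}{B_a(g,t)}\le1 .
\end{equation}
So in this case the relative error of \eqref{eq:upper} is of second order in the deviation of the boundary from a line.
\end{rem}

\section{Examples}
\label{sec:examples}

We illustrate the accuracy of the bounds, and then the scope of the existence theorems.

\subsection{The Brownian Motion and a Quadratic Boundary}

Let $x=0$ and $g(s)=a+bs+cs^2$ with $a>0$. Then $g(s)-\ell(s)=-cs(t-s)$, and the identity
\[
\int_0^t\frac{e^{-a^2/(2s)}}{\sqrt{s(t-s)}}\,ds=2\pi\big(1-\Phi(a/\sqrt t)\big)
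\]
gives $\Theta_a(g,t)=-c\sqrt{2\pi}\,t^{3/2}e^{a^2/(2t)}(1-\Phi(a/\sqrt t))$. The left-hand side of \eqref{eq:sandwich} equals $e^{-c^2t^3/6}$.

For $g(s)=1+s^2/2$ and $t\uparrow1$, the bounds of \cite{DB} place the ratio $p(t)/q(t,0,g(t))$ between $0.5$ and $1.5$. The bounds \eqref{eq:sandwich} place it between $0.691$ and $0.721$.

\subsection{One-Sided and Two-Sided Moduli}

Theorem~\ref{th:onesided} gives a density whenever $g$ is the sum of an arbitrary continuous non-decreasing function and a H\"older function of exponent above $1/2$. Such a boundary need not be H\"older of any order on any interval.

Near the threshold, take a modulus with
\[
\omega(h)=\sqrt h\,\Big(\log\frac1h\Big)^{-1/2}\Big(\log\log\frac1h\Big)^{-\alpha}
\]
for small $h$. By \cite{LS}, the two-sided bound $|g(t+h)-g(t)|\le\omega(h)$ guarantees a density when $\alpha>1/2$. The one-sided bound \eqref{eq:onesided} does so if and only if $\alpha>1$.

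\subsection{Rough Boundaries}

If $g$ is differentiable at $t\in(0,1)$, then $|g(s)-g(t)|\le C|s-t|$ for some $C$ and all $s\in[0,1]$. For $L\ge C$ this gives $|g_L(s)-g(t)|\le C|s-t|$, so $t\in E$. By Theorem~\ref{th:main}, $p>0$ a.e.\ for every continuous boundary of bounded variation. Since $\nu$ has no atoms, $\tau$ has a density whenever $g$ is differentiable outside a countable set.

At the other extreme, suppose that $\liminf_{s\to t}(g(s)-g(t))/|s-t|^{1/2}=-\infty$ for a.e.\ $t$. At such points $g_L(t)<g(t)$ for all $L$, so $|E|=0$ and $\nu$ is singular. By the law of the iterated logarithm, this applies to almost every path of a fractional Brownian motion with Hurst index at most $1/2$. For Brownian paths it recovers the theorem of Benjamini and Shamov \cite{BS}.

\end{document}
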